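\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hess}{\mathrm{Hess}\,}

\begin{document}
\title{Short proofs of the approximation and positive curvature theorems for $\delta$-homogeneous Finsler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M. Xu and L. Zhang proved that the $G$-$\delta$-homogeneous Finsler metrics on $G/H$ are exactly the smooth local $C^0$-limits of $G$-normal ones. They also proved that one of them has positive flag curvature iff some $G$-normal Riemannian metric has positive sectional curvature. We give short self-contained proofs of both theorems. For the first, the approximating metrics come from one explicit formula, a power mean of Randers norms. For the second, we show that the inverse Legendre transform turns an independent commuting pair of vectors orthogonal to $\fh$ into a flag of zero curvature. This replaces the case-by-case study of root systems on which the earlier proof depends.
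\end{abstract}

\section{Introduction}

A metric space is $\delta$-homogeneous if every point can be carried to every other by an isometry which moves no point farther. The notion is due to V. N. Berestovskii and C. P. Plaut \cite{BP}. Its Riemannian theory was developed by Berestovskii and Yu. G. Nikonorov \cite{BN1} \cite{BN2}, and L. Zhang and S. Deng \cite{ZD} brought it into Finsler geometry. The basic examples are the normal homogeneous Finsler spaces of M. Xu and S. Deng \cite{XD}, which are the quotients of bi-invariant Finsler metrics.

This paper gives simpler proofs for the two main theorems of M. Xu and L. Zhang \cite{XZ}. The first describes the gap between these two classes of metrics.

\begin{theorem}\label{main-1}
Let a connected quasi-compact Lie group $G$ act effectively on $G/H$. A smooth Finsler metric on $G/H$ is $G$-$\delta$-homogeneous iff it is a limit of $G$-normal homogeneous Finsler metrics in the local $C^0$-topology.
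\end{theorem}

Quasi-compact means that $\fg=\mathrm{Lie}(G)$ is a compact Lie algebra, and the topology is that of uniform convergence on compact subsets of $T(G/H)$. As in \cite{XZ}, $\delta$-homogeneity always refers to a closed subgroup $G$ of the isometry group (see also Subsection \ref{closed}).

The proof in \cite{XZ} smooths the Chebyshev norm on $\fg$ in four stages: it convolves, restores homogeneity by means of a level set, adds a Euclidean term, and averages over the group. It then uses a continuity lemma for submersions. We replace the four stages by formula (\ref{mean}), which is smooth, homogeneous, strongly convex and invariant as it stands. The passage to $G/H$ is then a single inequality. Smoothing a convex body without losing its symmetries is classical \cite{Sch}, and our formula is a variant of the power means which define $L^p$-centroid bodies \cite{LZ}.

The second theorem is the one for which the approximation was designed.

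\begin{theorem}\label{main-2}
Let a compact connected Lie group $G$ act effectively on $G/H$. There is a $G$-$\delta$-homogeneous Finsler metric of positive flag curvature on $G/H$ iff there is a $G$-normal homogeneous Riemannian metric of positive sectional curvature on $G/H$.
\end{theorem}

The latter spaces were listed by M. Berger \cite{Ber}, with one addition by B. Wilking \cite{Wi}. They are characterized by the absence of linearly independent commuting pairs in $\fm=\fh^\perp$.

To our knowledge, the only earlier proof of Theorem \ref{main-2} is that of \cite{XZ}, which is surveyed in \cite{DX2}. It uses the case-by-case work of \cite{XD} to pass from a commuting pair to a flat splitting subalgebra for some quotient $G/K$. It then uses Theorem \ref{main-1} to obtain a totally geodesic flat in $G/K$, and concludes by the curvature inequality for Finsler submersions. Xu and Deng point out in \cite[Subsection 3.3]{XD} that they have no uniform argument for the first step.

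We bypass all three steps by reading the commuting pair as a pair of \emph{covectors}. It then yields, on $G/H$ itself, a Jacobi field $E(s)$ such that $sE(s)$ is also a Jacobi field, and this forces a flag curvature to vanish. Since normal metrics are $\delta$-homogeneous, the same argument gives a classification-free proof of \cite[Theorem 1.2]{XD}.

Section 2 lists the standard facts we use. Section 3 proves Theorem \ref{main-1}, together with the description of $\delta$-homogeneity by $\delta$-vectors, which \cite{XZ} quotes from \cite{ZD}. Section 4 proves Theorem \ref{main-2}.

\section{Preliminaries}

The material in this section can be found in \cite{BCS}, \cite{Sh} and \cite{D}. Norms and metrics need not be reversible.

\subsection{Minkowski norms and the Legendre transform}

Let $\mathbf V$ be a Euclidean space, and let $F$ be positively homogeneous of degree one on $\mathbf V$, and positive and smooth on $\mathbf V\backslash\{0\}$. It is a {\it Minkowski norm} if $\Hess(F^2)$ is positive definite on $\mathbf V\backslash\{0\}$. The exponent $2$ may be replaced by any $k>1$. Indeed,
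$$\Hess(F^k)=kF^{k-2}\bigl(F\,\Hess F+(k-1)\,dF\otimes dF\bigr),$$
and at $y\neq0$ we have $\Hess F(y,\cdot)=0$ and $dF(y)>0$. So, whatever $k>1$ is, the condition says that $\Hess F$ is positive definite on $\ker dF$.

A {\it Randers norm} $\alpha+\beta$, with $\alpha$ a Euclidean norm, $\beta$ linear and $|\beta|<\alpha$ away from $0$, is a Minkowski norm.

The {\it Legendre transform} of a Minkowski norm is $L=\mathrm{grad}(\frac12F^2)$. It is a diffeomorphism of $\mathbf V\backslash\{0\}$, positively homogeneous of degree one, so $dL_u(u)=L(u)$. It satisfies the fundamental inequality
\begin{equation}\label{fund}
\langle L(u),w\rangle\leq F(u)F(w),
\end{equation}
with equality iff $w=\lambda u$ for some $\lambda\geq0$.

\subsection{Geodesics, Jacobi fields and flag curvature}

Let $(M,F)$ be a connected Finsler space with distance $d_F$. In any chart, $d_F(x,x+w)/F(x,w)\to1$ as $w\to0$. Geodesics are taken with nonzero constant speed, so they are the nonconstant solutions of the Euler--Lagrange equations of $\frac12F^2$. A homogeneous Finsler space is complete, so any two distinct points of it are joined by a minimizing geodesic.

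Along a geodesic $c(s)$ there is a linear covariant derivative $D$, satisfying $D(fJ)=f'J+fDJ$. The variation field $J$ of a smooth family of geodesics satisfies the {\it Jacobi equation}
\begin{equation}\label{jacobi}
DDJ+R_{\dot c}J=0,
\end{equation}
where $R_u$ is the Riemann curvature \cite[Section 6.1]{Sh}. For linearly independent $u,v\in T_xM$, the {\it flag curvature} is
$$K^F(x,u,u\wedge v)=\frac{g_u(R_uv,v)}{g_u(u,u)g_u(v,v)-g_u(u,v)^2},$$
where $g_u$ is the Hessian of $\frac12F^2|_{T_xM}$ at $u$.

\subsection{Normal homogeneous metrics}

From now on $G$ is connected and quasi-compact, and acts effectively on $M=G/H$. The group $\Ad(G)$ is compact. Fix an $\Ad(G)$-invariant inner product $\langle\cdot,\cdot\rangle$ on $\fg$, with norm $|\cdot|$. Put $\fm=\fh^\perp$, and let $\pr:\fg\to\fm$ be the orthogonal projection.

Each $X\in\fg$ gives a vector field $X(x)=\frac{d}{dt}|_{t=0}\exp(tX)x$ on $M$, which is not identically zero if $X\neq0$. We identify $\fm$ with the tangent space at $o=eH$, so that $X(o)=\pr X$. The $G$-invariant Finsler metrics on $M$ correspond to the $\Ad(H)$-invariant Minkowski norms on $\fm$, and we use one letter for both.

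If $\bar F$ is an $\Ad(G)$-invariant Minkowski norm on $\fg$, then
\begin{equation}\label{normal}
F(u)=\min\{\bar F(X)\mid \pr X=u\}
\end{equation}
is an $\Ad(H)$-invariant Minkowski norm on $\fm$ \cite{PD}. The metrics obtained in this way are called {\it $G$-normal homogeneous}. The choice $\bar F=|\cdot|$ gives a $G$-normal Riemannian metric. Its sectional curvature on an orthonormal pair $\xi,\eta\in\fm$ is \cite{Ber}
\begin{equation}\label{berger}
K(\xi,\eta)=\tfrac14\bigl|[\xi,\eta]_\fm\bigr|^2+\bigl|[\xi,\eta]_\fh\bigr|^2.
\end{equation}

\section{$\delta$-homogeneous Finsler metrics}

\subsection{Definition and $\delta$-vectors}

\begin{definition}\label{def}
Let $F$ be a $G$-invariant Finsler metric on $M$, with $G$ closed in the isometry group; equivalently, $H$ is compact. We say that $F$ is $G$-$\delta$-homogeneous if for all $x,y\in M$ some $g\in G$ satisfies $gx=y$ and $d_F(z,gz)\leq d_F(x,y)$ for every $z\in M$.
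\end{definition}

Conjugating $g$, we see that it suffices to check this for $x=o$.

The {\it Chebyshev norm} of a $G$-invariant metric $F$ is
$$\tilde F(X)=\max_{x\in M}F(X(x))=\max_{g\in G}F(\pr\,\Ad(g)X),\qquad X\in\fg.$$
It is $\Ad(G)$-invariant, convex, positively homogeneous, and positive for $X\neq0$, but it need not be smooth. Clearly $\tilde F(X)\geq F(\pr X)$. We call $X$ a {\it $\delta$-vector for} $u\in\fm$ if $\pr X=u$ and $\tilde F(X)=F(u)$. Thus every $u$ has a $\delta$-vector iff
\begin{equation}\label{cheb}
F(u)=\min\{\tilde F(X)\mid \pr X=u\}\quad\mbox{for all }u\in\fm.
\end{equation}

The next two lemmas are known, from \cite{DX1} and from \cite{BN1} \cite{ZD} respectively. We prove them to keep the paper self-contained.

\begin{lemma}\label{geodesic}
If $X$ is a $\delta$-vector for $u\neq0$, then $\exp(sX)o$ is a geodesic.
\end{lemma}

\begin{proof}
The flow of $X$ preserves $F(X(\cdot))$, so this function is maximal at each point of the curve. Near such a point, choose coordinates with $X=\partial_{x^1}$. Then $\Lambda=\frac12F^2$ does not depend on $x^1$, so $\Lambda_{y^i}(x,\partial_{x^1})$ is constant along the curve. By maximality, $\Lambda_{x^i}(x,\partial_{x^1})=0$ along the curve. Hence the Euler--Lagrange equations hold.
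\end{proof}

\begin{lemma}\label{vectors}
A $G$-invariant Finsler metric $F$ is $G$-$\delta$-homogeneous iff every $u\in\fm$ has a $\delta$-vector.
\end{lemma}

\begin{proof}
Suppose that $\delta$-vectors exist. Join $o$ to $y\neq o$ by a minimizing geodesic defined on $[0,1]$. Let $u$ be its initial vector and $X$ a $\delta$-vector for $u$. By Lemma \ref{geodesic}, $\exp(X)o=y$. For any $z$, the curve $\exp(sX)z$, $0\leq s\leq1$, has length $F(X(z))\leq F(u)=d_F(o,y)$. So $g=\exp X$ is as required.

Conversely, let $F$ be $G$-$\delta$-homogeneous and $u\neq0$. Choose $g_n\in G$ with $g_no=\exp(u/n)o$ and
\begin{equation}\label{displace}
d_F(z,g_nz)\leq d_F(o,g_no)\quad\mbox{for all }z\in M.
\end{equation}
Since $H$ is compact, a subsequence of $g_n$ converges. The limit fixes every point by (\ref{displace}), so it is $e$. Along a further subsequence we can write $g_n=\exp(t_nX_n)$ with $t_n\to0^+$, $|X_n|=1$ and $X_n\to X\neq0$.

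In a chart at $z$ we have $(g_nz-z)/t_n\to X(z)$. So dividing (\ref{displace}) by $t_n$ gives $F(X(z))\leq F(X(o))$ for all $z$. In particular $X(o)\neq0$. As also $n(g_no-o)\to u$, we get $u=\lambda X(o)$ for some $\lambda>0$. Then $\lambda X$ is a $\delta$-vector for $u$.
\end{proof}

\subsection{A smoothing formula}

For a $G$-invariant metric $F$, consider the polar body
$$\mathcal B=\{\xi\in\fg\mid\langle\xi,X\rangle\leq\tilde F(X)\mbox{ for all }X\in\fg\}.$$
It is compact, convex and $\Ad(G)$-invariant, it contains $0$ in its interior, and $\tilde F(X)=\max_{\xi\in\mathcal B}\langle\xi,X\rangle$. Let $d\xi$ be Lebesgue measure on $\mathcal B$, scaled to have mass one. For integers $k\geq2$ define
\begin{equation}\label{mean}
\bar F_k(X)=\left(\int_{\mathcal B}
\left(\frac{\langle\xi,X\rangle+\sqrt{\langle\xi,X\rangle^2+k^{-2}|X|^2}}{2}\right)^{k}d\xi\right)^{1/k}.
\end{equation}

\begin{lemma}\label{smooth}
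Each $\bar F_k$ is an $\Ad(G)$-invariant Minkowski norm, and $\bar F_k/\tilde F\to1$ uniformly on $\fg\backslash\{0\}$.
\end{lemma}

\begin{proof}
Invariance, homogeneity, and positivity and smoothness away from $0$ can be read off from (\ref{mean}). For each $\xi$, the fraction in (\ref{mean}) is a Randers norm of $X$, so its $k$-th power has positive definite Hessian. Integrating, the same holds for $\bar F_k^k$. Thus $\bar F_k$ is a Minkowski norm.

The fraction differs from $\langle\xi,X\rangle_+=\max\{\langle\xi,X\rangle,0\}$ by at most $|X|/2k$. Hence $\bar F_k(X)$ differs by at most $|X|/2k$ from the $L^k(\mathcal B,d\xi)$-norm of $\langle\cdot,X\rangle_+$. These $L^k$-norms are continuous in $X$ and increase to $\tilde F(X)$. By Dini's theorem they converge uniformly on the sphere $|X|=1$, where $\tilde F$ has a positive minimum.
\end{proof}

\subsection{Proof of Theorem \ref{main-1}}

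Let $F$ be $G$-$\delta$-homogeneous, so that (\ref{cheb}) holds by Lemma \ref{vectors}. By Lemma \ref{smooth}, $(1-\epsilon_k)\tilde F\leq\bar F_k\leq(1+\epsilon_k)\tilde F$ with $\epsilon_k\to0$. Take minima over the fibers of $\pr$. By (\ref{normal}) and (\ref{cheb}), the normal metrics $F_k$ induced by $\bar F_k$ satisfy
\begin{equation}\label{squeeze}
(1-\epsilon_k)F\leq F_k\leq(1+\epsilon_k)F
\end{equation}
on $\fm$, and by invariance on all of $TM$. So $F_k\to F$.

Conversely, let a Finsler metric $F$ be the limit of any sequence of normal metrics $F_k$, induced by norms $\bar F_k$. Then $F$ is $G$-invariant, and uniform convergence on the unit sphere of $\fm$ gives (\ref{squeeze}) with $\epsilon_k\to0$. Given $u\in\fm$, choose $X_k$ with $\pr X_k=u$ and $\bar F_k(X_k)=F_k(u)$. For all $g\in G$,
$$F_k(\pr\,\Ad(g)X_k)\leq\bar F_k(\Ad(g)X_k)=F_k(u).$$
Therefore $(1-\epsilon_k)\tilde F(X_k)\leq(1+\epsilon_k)F(u)$. So the sequence $X_k$ is bounded, and any of its limit points is a $\delta$-vector for $u$. By Lemma \ref{vectors}, $F$ is $G$-$\delta$-homogeneous. This proves Theorem \ref{main-1}.

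\subsection{A remark on the closedness of $G$}\label{closed}

This subsection is not needed for the proofs. Closedness of $G$ was used only to produce $\delta$-vectors in Lemma \ref{vectors}. If the existence of $\delta$-vectors is taken as the definition, the proof above therefore covers every effective $G$, closed or not. With the definition by displacements, closedness cannot be dropped, as the following example shows.

Give $S^5\subset\mathbb C^3$ the Berger metric in which the field $z\mapsto iAz$, for $A$ Hermitian, has squared length $|Az|^2-\frac12\mu^2$, where $\mu=z^*Az$. Take $o=e_1$. Up to isotropy, a nonzero tangent vector is $u=i(pe_1+qe_2)$ with $p,q$ real. Let
$$A=\begin{pmatrix}p&q&0\\q&0&0\\0&0&b\end{pmatrix},\qquad
|b-p/2|\leq\rho=\sqrt{p^2/4+q^2}.$$
Then $|(A-p/2)z|\leq\rho$, so the squared length is at most $q^2+p\mu-\frac12\mu^2\leq q^2+\frac12p^2$, with equality at $o$. Thus $u$ has $\delta$-vectors $iA\in\mathfrak u(3)$ whose values $\mathrm{tr}A$ fill an open interval.

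On the other hand, let $iA$ be any $\delta$-vector for $ie_1$, and $w\perp e_1$ a unit eigenvector of $A$ with eigenvalue $a$. At $\sqrt{1-t}\,e_1+\sqrt t\,w$, the squared length has $t$-derivative $a^2-a$ at $t=0$. So $0\leq a\leq1$, and $\mathrm{tr}A\geq1$.

Now let $G$ consist of the pairs in $\mathrm U(3)\times\mathrm U(3)$ whose determinants lie on a fixed dense one-parameter subgroup of $T^2$, acting on the Riemannian product $S^5\times S^5$. This one-parameter subgroup also meets each coordinate circle densely. So every tangent vector at $(o,o)$ has a $\delta$-vector $X\in\mathfrak u(3)\oplus\mathfrak u(3)$ with $\exp X\in G$, and the displacement condition holds as in Lemma \ref{vectors}. But a $\delta$-vector for $(ie_1,0)$ has the form $(iA,0)$ with $\mathrm{tr}A\geq1$, which is not in $\fg$. Hence the metric is not a limit of $G$-normal ones.

\section{The positive curvature problem}

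Let $F$ be $G$-$\delta$-homogeneous, and let $L$ be the Legendre transform of $F$ on the Euclidean space $\fm$.

Berestovskii and Nikonorov observed in the Riemannian case that the $\delta$-vectors for $u$ form a compact convex set, whose shortest element is fixed by the stabilizer of $u$ in $H$ (see \cite[Section 6]{BN1} and \cite[Section 4]{BN2}). We use their device with the stabilizer of $L(u)$ in the whole group $G$. For normal metrics, the resulting lemma is an instance of the collective motion of Guillemin and Sternberg \cite{GS}, and it is close to \cite[Lemma 3.4]{XD}.

\begin{lemma}\label{commute}
Every nonzero $u\in\fm$ has a $\delta$-vector which commutes with all $Z\in\fg$ satisfying $[Z,L(u)]=0$.
\end{lemma}

\begin{proof}
We claim that the set of $\delta$-vectors for $u$ is
$$\Delta=\{X\in\fg\mid\tilde F(X)\leq F(u),\ \langle L(u),X\rangle=F(u)^2\}.$$
Since $L(u)\in\fm$, we have $\langle L(u),X\rangle=\langle L(u),\pr X\rangle$. So each $\delta$-vector for $u$ lies in $\Delta$. Conversely, if $X\in\Delta$ and $w=\pr X$, then (\ref{fund}) gives
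$$F(u)^2=\langle L(u),w\rangle\leq F(u)F(w)\leq F(u)\tilde F(X)\leq F(u)^2.$$
Equality holds throughout, so $w=u$ and $\tilde F(X)=F(u)$. This proves the claim.

The set $\Delta$ is compact and convex, and it is nonempty by Lemma \ref{vectors}. If $[Z,L(u)]=0$, the orthogonal maps $\Ad(\exp tZ)$ preserve $\Delta$, so they fix its unique point $X$ nearest to the origin. Hence $[Z,X]=0$.
\end{proof}

\begin{theorem}\label{flat}
Let $\xi,\eta\in\fm$ be linearly independent with $[\xi,\eta]=0$. Then $u=L^{-1}(\xi)$ and $v=(dL_u)^{-1}(\eta)$ are linearly independent, and $R_uv=0$. In particular, $K^F(o,u,u\wedge v)=0$.
\end{theorem}

\begin{proof}
Independence is clear, because $dL_u$ maps $u,v$ to $\xi,\eta$.

Let $\ft$ be a maximal abelian subalgebra of $\fg$ containing $\xi$ and $\eta$. The smooth curve $u(r)=L^{-1}(\xi+r\eta)$ has $u(0)=u$ and $u'(0)=v$. By Lemma \ref{commute}, $u(r)$ has a $\delta$-vector $X(r)$ which commutes with $\ft$, and therefore lies in $\ft$. So $u(r)\in\pr(\ft)$.

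We do not need $X(r)$ to depend smoothly on $r$. Choose a linear right inverse $\sigma$ of $\pr:\ft\to\pr(\ft)$, and put $Y(r)=\sigma(u(r))$. Then $X(r)-Y(r)\in\ft\cap\fh$, so
$$c_r(s)=\exp(sY(r))o=\exp(sX(r))o.$$
The first expression is smooth in $(r,s)$, and the second is a geodesic by Lemma \ref{geodesic}.

Put $Z=Y'(0)=\sigma(v)\in\ft$ and $E(s)=Z(c_0(s))$, so that $E(0)=v$. As $\ft$ is abelian, $c_r(s)=\exp(s(Y(r)-Y(0)))c_0(s)$. Thus the family of geodesics $c_r(s)$ has variation field $sE(s)$. The family of geodesics $\exp(rZ)c_0(s)$ has variation field $E(s)$. So both $sE$ and $E$ satisfy (\ref{jacobi}), and
$$0=DD(sE)+R_{\dot c_0}(sE)=2DE+s\,(DDE+R_{\dot c_0}E)=2DE.$$
Hence $R_{\dot c_0}E=-DDE=0$. At $s=0$ this is $R_uv=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
If some $G$-$\delta$-homogeneous metric has positive flag curvature, then $\fm$ contains no linearly independent commuting pair, by Theorem \ref{flat}. By (\ref{berger}), the $G$-normal Riemannian metric defined by $\langle\cdot,\cdot\rangle$ has positive sectional curvature.

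Conversely, a $G$-normal Riemannian metric is $G$-$\delta$-homogeneous, by Theorem \ref{main-1} applied to a constant sequence, and its flag curvatures are its sectional curvatures.
\end{proof}

\end{document}
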